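\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\Ric}{{\rm Ricci}(\omega)}
\newcommand{\red}{\hfill $\diamond$}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{d-thm}[lem]{\sc Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{\sc Remark}

\title{A short proof of $L^2$ extension for $\dbar$-closed forms on Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of McNeal and Varolin on $L^2$ extension of smooth $\dbar$-closed $(0,q)$-forms from a hypersurface in a Stein manifold. For $q\ge 1$ the proof uses only Cartan's Theorem B and a cut-off function. It needs no curvature hypothesis, and the extension can be given arbitrarily small norm. For $q=0$ the theorem is obtained, with the sharp constant, from one application of H\"ormander's estimate.
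\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Stein manifold of dimension $n$, carrying a K\"ahler form $\omega$ and a holomorphic line bundle $L$ with a smooth metric $e^{-\vp}$. Let $\iota:Z\hookrightarrow X$ be a smooth closed hypersurface. We write $Z$ as the divisor of a holomorphic section $f_Z$ of a line bundle $E_Z$, and suppose that $E_Z$ has a smooth metric $e^{-\lambda_Z}$ with
\[
|f_Z|^2e^{-\lambda_Z}\le 1 \quad\text{on } X.
\]
An $L$-valued $(0,q)$-form $u$ on $X$ has a pullback $\iota^*u$, which is a form on $Z$. It also has an \emph{ambient restriction} $u|_Z$, which retains the normal components and is a section of $(L\otimes\Lambda^{0,q}_X)|_Z$. For a section $\xi$ of this bundle, $\iota^*\xi$ denotes the form on $Z$ obtained by evaluating $\xi$ on vectors tangent to $Z$. Put
\[
\|u\|^2:=\int_X|u|^2_\omega e^{-\vp}\frac{\omega^n}{n!}
\quad\text{and}\quad
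\|\xi\|_Z^2:=\int_Z\frac{|\xi|^2_\omega e^{-\vp}}{|df_Z|_\omega^2e^{-\lambda_Z}}\frac{\omega^{n-1}}{(n-1)!}.
\]
The purpose of this note is to give a simple proof of the main theorem of McNeal and Varolin \cite[Theorem 1]{MV}.

\begin{thm}[Ambient $L^2$ extension]\label{main}
Suppose that for some $\delta>0$
\begin{equation}\label{curv}
\ii\big(\di\dbar(\vp-\lambda_Z)+\Ric\big)\wedge\omega^q\ge0
\quad\text{and}\quad
\ii\big(\di\dbar(\vp-(1+\delta)\lambda_Z)+\Ric\big)\wedge\omega^q\ge0 .
\end{equation}
If $q=0$, suppose also that $\delta\le1$. Let $\xi$ be a smooth section of $(L\otimes\Lambda^{0,q}_X)|_Z$ with $\dbar\iota^*\xi=0$ and $\|\xi\|_Z<+\infty$. Then $X$ carries a smooth $\dbar$-closed $L$-valued $(0,q)$-form $u$ with
\[
u|_Z=\xi\quad\text{and}\quad \|u\|^2\le\frac{2\pi}{\delta}\,\|\xi\|_Z^2 .
\]
\end{thm}

The statement in \cite{MV} has an unspecified universal constant in place of $2\pi$, and no upper bound on $\delta$. For $q=0$ such a bound is necessary (Remark \ref{sharp}), and Theorem \ref{zero} below gives the best possible estimate for every $\delta$.

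Our main observation is that in positive degree, the case for which \cite{MV} was written, no $L^2$ theory is needed.

\begin{thm}[Extension with small norm]\label{small}
Let $q\ge1$, and let $\xi$ be a smooth section of $(L\otimes\Lambda^{0,q}_X)|_Z$ with $\dbar\iota^*\xi=0$. Then for every $\ve>0$ there is a smooth $\dbar$-exact $L$-valued $(0,q)$-form $u$ on $X$ with
\[
u|_Z=\xi\quad\text{and}\quad\|u\|\le\ve .
\]
Neither \eqref{curv} nor the finiteness of $\|\xi\|_Z$ is assumed.
\end{thm}

In degree zero, Theorem \ref{main} is a version of the Ohsawa--Takegoshi theorem. We prove it too, in the following known sharp form \cite{Bl,GZ}.

\begin{thm}[Holomorphic extension]\label{zero}
Suppose \eqref{curv} holds with $q=0$ and some $\delta>0$. Then every holomorphic section $\xi$ of $L|_Z$ with $\|\xi\|_Z<+\infty$ extends to a holomorphic section $u$ of $L$ with
\[
\|u\|^2\le\pi\Big(1+\frac1\delta\Big)\|\xi\|_Z^2 .
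\]
\end{thm}

Theorem \ref{main} follows at once. If $\|\xi\|_Z=0$, take $u=0$. Otherwise, for $q\ge1$ apply Theorem \ref{small} with $\ve^2=2\pi\delta^{-1}\|\xi\|_Z^2$, and for $q=0$ apply Theorem \ref{zero}, noting that $1+\delta^{-1}\le2\delta^{-1}$ when $\delta\le1$.

\begin{rmk}
Every smooth $L$-valued $(0,q)$-form on $Z$ equals $\iota^*\xi$ for some smooth $\xi$. So for $q\ge1$, Theorem \ref{small} also contains the intrinsic extension theorem and the two theorems with cohomology bounds in \cite[Theorems 2--4]{MV}.
\red
\end{rmk}

\begin{rmk}\label{sharp}
Take $X=\C$ with the Euclidean metric, trivial bundles, $f_Z=z$, $\lambda_Z=N^{-1}\log(1+|z|^{2N})$ with $N$ a positive integer, $\vp=(1+\delta)\lambda_Z$ and $\xi=1$. Then \eqref{curv} holds with $q=0$, and $\|\xi\|_Z=1$. By the sub-mean value inequality, every holomorphic extension $u$ satisfies
\[
\|u\|^2\ge\int_\C e^{-\vp}dA\ \xrightarrow{\,N\to\infty\,}\ \int_\C\max(1,|z|^2)^{-1-\delta}dA=\pi\Big(1+\frac1\delta\Big).
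\]
Thus Theorem \ref{zero} is sharp, and for $q=0$ no universal bound $C/\delta$ holds as $\delta\to\infty$. Chen and Rao \cite[\S2]{CR} had already pointed out that the proof in \cite{MV} requires $\delta\le1$.
\red
\end{rmk}

After the work of Ohsawa and Takegoshi \cite{OT} on holomorphic functions, Manivel \cite{Ma} stated an extension theorem for forms, whose proof has a gap concerning regularity \cite{D00}. Koziarz \cite{K} extended cohomology classes from compact hypersurfaces, and Berndtsson \cite{B} extended forms, with a universal constant, on compact K\"ahler manifolds. For Stein manifolds, McNeal and Varolin invert a twisted $\dbar$-Laplacian on an exhausting sequence of domains, minimize the norm among extensions, and pass to a weak limit, using elliptic regularity at each stage. Later work treats domains in $\C^n$ \cite{BPZ} and weakly pseudoconvex K\"ahler manifolds \cite{CR,Hu,QZZ}. In the latter setting closed forms need not be exact, and Theorem \ref{small} does not replace those results.

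The two devices in the proof of Theorem \ref{small} are not new. Berndtsson \cite[Proposition 2.1]{B} used cut-off functions of small energy to show that, on a compact manifold, an exact form on a divisor has closed extensions of arbitrarily small norm. McNeal and Varolin \cite[\S\S5--6]{MV} adapted this argument to Stein manifolds, and handled normal components by differentiating a multiple of $\overline{f_Z}$. They did so in order to refine their extension theorem, which they use as an input. What we add is that these devices prove the extension theorem itself. On the Stein manifold $Z$ every closed form of positive degree has a smooth primitive. The primitive may fail to be square integrable, as noted in \cite[\S1]{MV}, but its growth plays no role once it is split into compactly supported pieces, each with its own cut-off.

The proof of Theorem \ref{zero} follows the method of B.-Y.~Chen \cite{C} and B\l ocki \cite{Bl}, which rests on the observation of Berndtsson and Charpentier \cite{BC} that a minimal solution of $\dbar$, multiplied by a suitable function, is minimal for another weight. The auxiliary function is of the kind found in \cite{Bl,GZ}; for a different approach see \cite{BL}. We shorten the argument by taking the Bergman projection of an explicit smooth section, so that no cut-off and no singular weight appear.

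\section{Notation and Background}

\subsection{Conventions}
As in \cite{MV}, $(1,0)$-forms $\alpha^1,\dots,\alpha^n$ are orthonormal when $\omega=\frac{\sqrt{-1}}{2}\sum\alpha^j\wedge\bar\alpha^j$, and $\Ric=-\di\dbar\log\det(\omega_{j\bar k})$. We write $dV=\omega^n/n!$, and $dA$ for Lebesgue measure on $\C$.

\subsection{Two classical theorems}
We quote two results. The first is Cartan's Theorem B, combined in part (a) with the Dolbeault isomorphism; see \cite[Chapter VII]{H}.

\begin{d-thm}\label{cartan}
Let $Z$ be a closed complex submanifold of a Stein manifold $X$, and $L\to X$ a holomorphic line bundle.
\begin{enumerate}
\item[(a)] For $q\ge1$, every smooth $\dbar$-closed $L$-valued $(0,q)$-form on $Z$ is $\dbar$ of a smooth form on $Z$.
\item[(b)] Every holomorphic section of $L|_Z$ extends to a holomorphic section of $L$ over $X$.
\end{enumerate}
\end{d-thm}

The second, used only for $q=0$, is H\"ormander's estimate in Demailly's formulation \cite[Th\'eor\`eme 4.1]{D82}. For a $(1,1)$-form $\Theta\ge0$ and a $(0,1)$-form $\alpha$, let $|\alpha|^2_\Theta$ be the least $b\in[0,+\infty]$ with $\ii\bar\alpha\wedge\alpha\le b\,\Theta$.

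\begin{d-thm}\label{hormander}
Let $\Omega$ be a Stein manifold with a K\"ahler form $\omega$, and $H\to\Omega$ a holomorphic line bundle with a smooth metric $e^{-\Phi}$ such that $\Theta:=\ii(\di\dbar\Phi+\Ric)\ge0$. Let $V$ be an $L^2$ section of $H$ with $\dbar V\in L^2$. If $V$ is orthogonal to all holomorphic $L^2$ sections, then
\[
\int_\Omega|V|^2e^{-\Phi}dV\le\int_\Omega|\dbar V|^2_\Theta\, e^{-\Phi}dV .
\]
\end{d-thm}

The cited theorem, applied to $H\otimes K_\Omega^*$, gives some section with the same $\dbar$ as $V$ that obeys this bound. The orthogonality says that $V$ has the least norm among all such sections.

\section{Proof of Theorem \ref{small}}

\subsection{A cut-off function}
Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $t>0$ and $w\in\C$ set
\[
\chi_t(w):=\chi(t\log|w|),\qquad \chi_t(0):=1 .
\]
This smooth function equals $1$ near $0$ and vanishes for $|w|\ge e^{-1/t}$. In polar coordinates one finds
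\begin{equation}\label{energy}
\int_\C\Big(\chi_t^2+\Big|\frac{\di\chi_t}{\di\bar w}\Big|^2\Big)dA\le\pi e^{-2/t}+\frac{\pi t}{2}\int_\R\chi'(s)^2ds\ \xrightarrow{\,t\to0\,}\ 0 .
\end{equation}

\subsection{Compactly supported primitives}
By Theorem \ref{cartan}(a), $\iota^*\xi$ has a smooth primitive on $Z$. Extending it smoothly in any way, we get an $L$-valued $(0,q-1)$-form $g$ on $X$ with
\begin{equation}\label{prim}
\iota^*(\xi-\dbar g)=0 .
\end{equation}
Choose smooth functions $\theta_1,\theta_2,\dots$ on $X$, whose supports are compact and form a locally finite family, such that $\sum\theta_j=1$ in a neighborhood of $Z$. We may assume that $\theta_j$ is supported in a coordinate polydisk $U_j\cong\D^{n-1}\times\D$, with coordinates $(z_j,w_j)$, on which $L$ is trivial and $Z=\{w_j=0\}$.

By \eqref{prim}, every term of $\xi-\dbar g$ along $Z\cap U_j$ contains $d\bar w_j$. Hence
\[
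\xi-\dbar g=d\bar w_j\wedge h_j\quad\text{along }Z\cap U_j,
\]
where $h_j$ is a smooth $(0,q-1)$-form in the variables $z_j$, which we regard as a form on $U_j$. Put
\[
v_j:=\theta_j\,(g+\bar w_jh_j).
\]
This form is smooth and has compact support in $U_j$. At points of $Z$ we have $\dbar v_j=\dbar\theta_j\wedge g+\theta_j\xi$, and therefore
\begin{equation}\label{sum}
\sum_j(\dbar v_j)|_Z=\xi .
\end{equation}

\subsection{Conclusion of the proof}
On the compact support of $v_j$, the coefficients of $v_j$ and $\dbar v_j$ are bounded and all the metrics are comparable to the Euclidean ones. So by Fubini's Theorem, $\|\dbar(\chi_t(w_j)v_j)\|^2$ is at most a constant, independent of $t$, times the integral in \eqref{energy}. Choose $t_j$ with $\|\dbar(\chi_{t_j}(w_j)v_j)\|\le2^{-j}\ve$, and set
\[
u:=\dbar\sum_j\chi_{t_j}(w_j)\,v_j .
\]
The sum is locally finite, so $u$ is smooth and exact. Each $\chi_{t_j}(w_j)$ equals $1$ near $Z\cap U_j$, so $u|_Z=\xi$ by \eqref{sum}. Finally, $\|u\|\le\sum_j2^{-j}\ve\le\ve$.
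\qed

\begin{rmk}
The proof works on any Hermitian manifold, Stein or not, provided that $\iota^*\xi$ is exact.
\red
\end{rmk}

\section{Proof of Theorem \ref{zero}}

Write $f=f_Z$, $\lambda=\lambda_Z$, $r=|f|^2e^{-\lambda}$ and $c=1+\delta^{-1}$. Give $H=L\otimes E_Z^*$ the metric $e^{-\psi}=e^{-\vp+\lambda}$. By Theorem \ref{cartan}(b), $\xi$ has a holomorphic extension $F$ to $X$. We will correct $F$ by $f$ times a holomorphic section of $H$.

\subsection{The weight}
For $s\le0$ let
\[
\tau(s):=e^s-cs+\delta^{-2}-1\quad\text{and}\quad k(s):=-\log\tau(s).
\]
Here $\tau'<0$ and $\tau(0)=\delta^{-2}$, so $\tau>0$ and $k'>0$. The function $\tau^2k''=(\tau')^2-\tau\tau''$ vanishes at $0$ and has derivative $e^s(\tau'-\tau)<0$, so $k''\ge0$. Since $k'(0)=\delta$, $k'e^{-k}=-\tau'$ and $((k')^2-k'')e^{-k}=\tau''$, we have
\begin{equation}\label{k}
0<k'\le\delta,\qquad k''\ge0,\qquad k'e^{-k}\le c,\qquad \big((k')^2-k''\big)e^{-k}=e^s .
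\end{equation}
For $\ve>0$, the function
\[
\sigma:=\log\frac{r+\ve}{1+\ve}
\]
is smooth and bounded on $X$, and $r\le e^\sigma\le1$. From now on $k$, $k'$ and $k''$ are evaluated at $\sigma$. Off $Z$ we have $\di\dbar\log r=-\di\dbar\lambda$, and so
\[
\di\dbar\sigma=\frac{\ve}{r}\,\di\sigma\wedge\dbar\sigma-\frac{r}{r+\ve}\,\di\dbar\lambda .
\]
Taking convex combinations in \eqref{curv} gives $\ii(\di\dbar\psi+\Ric-\mu\,\di\dbar\lambda)\ge0$ for $0\le\mu\le\delta$. With $\mu=k'r/(r+\ve)$, it follows that off $Z$
\begin{equation}\label{Theta}
\Theta:=\ii\big(\di\dbar(\psi+k)+\Ric\big)\ge\Big(\frac{k'\ve}{r}+k''\Big)\ii\di\sigma\wedge\dbar\sigma .
\end{equation}
By continuity, $\Theta\ge0$ on all of $X$.

\subsection{An extension on a relatively compact domain}
Consider the smooth section
\[
W:=\frac{F\bar fe^{-\lambda}}{r+\ve}=\frac{r}{r+\ve}\cdot\frac Ff
\]
of $H$. Off $Z$ it satisfies
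\[
\dbar W=a\,\dbar\sigma,\quad\text{where}\quad a:=\frac{\ve}{r+\ve}\cdot\frac Ff .
\]
Let $\Omega\subset\subset X$ be a Stein open set. Let $h$ be the orthogonal projection of $W$ onto the holomorphic sections in $L^2(\Omega,k'e^{-\psi-k}dV)$, and put $v:=W-h$. Then
\begin{equation}\label{u}
u:=F-fh=\frac{\ve}{r+\ve}F+fv
\end{equation}
is holomorphic on $\Omega$ and equals $\xi$ on $Z\cap\Omega$.

Since $k'$ is bounded above and away from $0$, the section $k'v$ is orthogonal to the holomorphic sections in $L^2(\Omega,e^{-\psi-k}dV)$. The form $\dbar(k'v)=k'\dbar W+k''v\,\dbar\sigma$ is square integrable on $\Omega$, and off $Z$ it equals $(k'a+k''v)\dbar\sigma$. By \eqref{Theta} and the Cauchy--Schwarz inequality,
\[
|\dbar(k'v)|^2_\Theta\le\frac{|k'a+k''v|^2}{k'\ve/r+k''}\le\frac{k'r}{\ve}|a|^2+k''|v|^2
\]
off $Z$. Theorem \ref{hormander} now gives
\[
\int_\Omega(k')^2|v|^2e^{-\psi-k}dV\le\int_\Omega\Big(\frac{k'r}{\ve}|a|^2+k''|v|^2\Big)e^{-\psi-k}dV .
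\]
The term containing $k''$ is finite. Moving it to the left and using \eqref{k}, we obtain
\[
\int_\Omega e^\sigma|v|^2e^{-\psi}dV\le c\,J_\ve,\quad\text{where}\quad
J_\ve:=\int_\Omega\frac r\ve|a|^2e^{-\psi}dV=\int_\Omega\frac{\ve\,|F|^2e^{-\vp}}{(r+\ve)^2}\,dV .
\]
As $|fv|^2e^{-\vp}=r|v|^2e^{-\psi}$ and $r\le e^\sigma$, the two terms on the right of \eqref{u} have squared norms on $\Omega$ at most $\ve J_\ve$ and $cJ_\ve$ respectively. Thus
\begin{equation}\label{est}
\int_\Omega|u|^2e^{-\vp}dV\le(\sqrt\ve+\sqrt c\,)^2J_\ve .
\end{equation}

\subsection{Conclusion of the proof}
For every continuous function $G$ with compact support in $X$,
\begin{equation}\label{limit}
\lim_{\ve\to0}\int_X\frac{\ve\,G}{(r+\ve)^2}\,dV=\pi\int_Z\frac{G}{|df|^2_\omega e^{-\lambda}}\frac{\omega^{n-1}}{(n-1)!}.
\end{equation}
Indeed, both sides vanish if the support of $G$ misses $Z$. By a partition of unity we may therefore work in a chart where $f$ is the last coordinate $w$. Along $Z$ we then have $dV=|dw|_\omega^{-2}\frac{\omega^{n-1}}{(n-1)!}\wedge dA(w)$. Substitute $w=\sqrt\ve\,\zeta$, and use dominated convergence together with $\int_\C(b|\zeta|^2+1)^{-2}dA=\pi/b$ for $b>0$.

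Apply \eqref{limit} to $G=\theta|F|^2e^{-\vp}$, where $\theta:X\to[0,1]$ is continuous, compactly supported and equal to $1$ on $\Omega$. This gives $\limsup_{\ve\to0}J_\ve\le\pi\|\xi\|_Z^2$.

Now exhaust $X$ by Stein open sets $\Omega_1\subset\subset\Omega_2\subset\subset\cdots$. By \eqref{est} with $\ve$ small, there are holomorphic sections $u_j$ of $L$ on $\Omega_j$, equal to $\xi$ on $Z\cap\Omega_j$, with
\[
\int_{\Omega_j}|u_j|^2e^{-\vp}dV\le\pi c\,\|\xi\|_Z^2+\frac1j .
\]
By Montel's Theorem a subsequence converges locally uniformly on $X$. The limit $u$ is a holomorphic extension of $\xi$, and $\|u\|^2\le\pi c\,\|\xi\|_Z^2$ by Fatou's Lemma. This proves Theorem \ref{zero}, and with it Theorem \ref{main}.
\qed

\begin{thebibliography}{QZZ-2026}

\bibitem[BPZ-2015]{BPZ} L. Baracco, S. Pinton and G. Zampieri, \emph{Extension of $L^2$, $\dbar$-closed, forms}, arXiv:1505.00365.

\bibitem[B-2012]{B} B. Berndtsson, \emph{$L^2$-extension of $\dbar$-closed forms}, Illinois J. Math. \textbf{56} (2012); arXiv:1104.4620.

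\bibitem[BC-2000]{BC} B. Berndtsson and Ph. Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

\bibitem[BL-2016]{BL} B. Berndtsson and L. Lempert, \emph{A proof of the Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan \textbf{68} (2016), 1461--1472.

\bibitem[Bl-2013]{Bl} Z. B\l ocki, \emph{Suita conjecture and the Ohsawa--Takegoshi extension theorem}, Invent. Math. \textbf{193} (2013), 149--158.

\bibitem[C-2011]{C} B.-Y. Chen, \emph{A simple proof of the Ohsawa--Takegoshi extension theorem}, arXiv:1105.2430.

\bibitem[CR-2020]{CR} J. Chen and S. Rao, \emph{$L^2$ extension of $\dbar$-closed forms on weakly pseudoconvex K\"ahler manifolds}, arXiv:2009.14101.

\bibitem[D-1982]{D82} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

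\bibitem[D-2000]{D00} J.-P. Demailly, \emph{On the Ohsawa--Takegoshi--Manivel $L^2$ extension theorem}, Complex analysis and geometry (Paris, 1997), Progr. Math. \textbf{188}, Birkh\"auser, 2000, 47--82.

\bibitem[GZ-2015]{GZ} Q. Guan and X. Zhou, \emph{A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. (2) \textbf{181} (2015), 1139--1208.

\bibitem[H-1990]{H} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[Hu-2026]{Hu} G. Huang, \emph{Siu's curvature positivity and $L^2$ extension theorems for $(p,q)$-forms}, arXiv:2607.23094.

\bibitem[K-2011]{K} V. Koziarz, \emph{Extensions with estimates of cohomology classes}, Manuscripta Math. \textbf{134} (2011), 43--58.

\bibitem[M-1993]{Ma} L. Manivel, \emph{Un th\'eor\`eme de prolongement $L^2$ de sections holomorphes d'un fibr\'e hermitien}, Math. Z. \textbf{212} (1993), 107--122.

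\bibitem[MV-2015]{MV} J. D. McNeal and D. Varolin, \emph{$L^2$ extension of $\dbar$-closed forms from a hypersurface}, arXiv:1502.08054; J. Anal. Math. \textbf{139} (2019). Numbering refers to the 2015 preprint.

\bibitem[OT-1987]{OT} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

\bibitem[QZZ-2026]{QZZ} C. Qing, X. Zhou and L. Zhu, \emph{Optimal $L^2$ extension of cohomology classes and positivity of higher direct images}, arXiv:2612.01993.

\end{thebibliography}

\end{document}
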